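\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Isomorphism classes of Richardson varieties and signed forests}
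\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Richardson varieties in full flag varieties of simply laced type are isomorphic if and only if their Bruhat graphs, with edges labelled by positive roots, agree up to an isometry of the labels. For the smooth toric Richardson varieties of type $A$ we make the classification explicit in terms of signed directed graphs. Those that are toric under the diagonal torus correspond to signed forests, and we enumerate them. We also determine the Fano ones, which answers a question of Lee, Masuda and Park in the negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Throughout the paper, $G$ is a connected complex reductive group whose root system $\Phi$ is simply laced, with $(\gamma,\gamma)=2$ for every root $\gamma$. Let $B$ and $B^-$ be opposite Borel subgroups, $\Tb=B\cap B^-$, and $W$ the Weyl group. For $v\le w$ in the Bruhat order, the \emph{Richardson variety} $X^v_w\subset G/B$ is the intersection of $X_w=\overline{BwB/B}$ and $X^v=\overline{B^-vB/B}$. We call it \emph{$\Tb$-toric} if $\Tb$ has a dense orbit in it, and \emph{toric} if it is a toric variety for some torus. The second class is strictly larger, see \cite{GKS,GG}.

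Lee, Masuda and Park \cite{LMP23} attached to each triangulation of a polygon a smooth $\Tb$-toric Fano Richardson variety of type $A$, said to be \emph{of Catalan type}. Their main theorem classifies these varieties by unordered binary trees. Thus in dimension $n$ there are $b_{n+1}$ of them, where $b_1,b_2,\ldots=1,1,1,2,3,6,\dots$ are the Wedderburn--Etherington numbers. They asked whether products of such varieties exhaust the smooth toric Fano Richardson varieties, and what happens in other Lie types \cite[\S8]{LMP23}.

It is known when two Schubert varieties in full flag varieties are isomorphic, by a theorem of Richmond and Slofstra \cite{RS} that holds in all Kac--Moody types. The problem for Richardson varieties in Grassmannians is discussed in \cite{TX}. For a fixed Coxeter element $c$, the coincidences among the translates $v^{-1}X^v_{vc}$ are described in \cite{BGST}.

In this paper we solve the isomorphism problem for all the varieties $X^v_w$, with no smoothness or toric hypothesis. The \emph{labelled Bruhat graph} $\Gamma_{v,w}$ is the undirected graph on the Bruhat interval $[v,w]$ whose edges are the pairs $e=\{x,xs_\gamma\}\subset[v,w]$, where $\gamma$ is a positive root. We call $\gamma_e=\gamma$ the \emph{label} of $e$, and we write $\Lambda_{v,w}$ for the lattice spanned by the labels. Primes refer to a second group $G'$ of simply laced type.

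\begin{theorem}[Theorems~\ref{thm:nec} and~\ref{thm:suf}]\label{thm:A}
The varieties $X^v_w\subset G/B$ and $X^{v'}_{w'}\subset G'/B'$ are isomorphic if and only if there are a graph isomorphism $f\colon\Gamma_{v,w}\to\Gamma_{v',w'}$ and an isometry $\varphi$ of $\Lambda_{v,w}$ onto $\Lambda_{v',w'}$ such that
\begin{equation}\label{eq:equiv}
\gamma_{f(e)}=\varphi(\gamma_e)\quad\text{for every edge $e$ of $\Gamma_{v,w}$.}
\end{equation}
\end{theorem}

The isomorphism of varieties is not assumed to be equivariant, and $f$ need not respect the Bruhat order.

For smooth toric varieties of type $A$, the Bruhat graph has $2^n$ vertices in dimension $n$, and we replace it by a graph with $n$ vertices. A \emph{signed graph} is a finite directed graph without directed cycles, with a sign $+$ or $-$ on each arrow, such that every vertex has at most two incoming arrows and at most one outgoing arrow of each sign. Two signed graphs are \emph{equivalent} if they become isomorphic after all signs in some connected components are reversed. A \emph{signed forest} (resp.\ \emph{signed tree}) is a signed graph whose underlying undirected graph is a forest (resp.\ tree).

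\begin{theorem}[Theorems~\ref{thm:graph}, \ref{thm:forest} and~\ref{thm:count}]\label{thm:B}
Every smooth toric Richardson variety of type $A$ has a signed graph, and two such varieties are isomorphic if and only if their signed graphs are equivalent. The isomorphism classes of the $n$-dimensional $\Tb$-toric ones correspond bijectively to the equivalence classes of all signed forests with $n$ vertices. Their number $r_n$ is given by $\sum_{n\ge0}r_nx^n=\prod_{k\ge1}(1-x^k)^{-c_k}$, where
\begin{equation}\label{eq:C}
\sum_{k\ge1}c_kx^k=\frac14\Bigl((A(x)-1)(2-D(x))+xD(x^2)\bigl(1+A(x^2)\bigr)\Bigr)
\end{equation}
and the power series $A$ and $D$ are determined by
\begin{equation}\label{eq:AD}
A(x)=1+xD(x)\bigl(A(x)^2+A(x^2)\bigr),\qquad D(x)=1+xA(x)D(x)^2.
\end{equation}
\end{theorem}

The varieties of Catalan type correspond to binary trees directed towards the root with all signs equal. If the root has two children, we may instead give the sign $+$ to all arrows of one branch and $-$ to all arrows of the other. We say that the resulting variety is \emph{of twisted Catalan type}.

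\begin{theorem}[Theorem~\ref{thm:fano}]\label{thm:C}
Up to isomorphism, the smooth toric Fano Richardson varieties of type $A$ are exactly the products of varieties of Catalan type and of twisted Catalan type. The factors are unique, and there are $2b_{n+1}-b_n$ possible factors of dimension $n$.
\end{theorem}

So the first question of Lee, Masuda and Park has a negative answer in every dimension $n\ge3$. Table~\ref{tab} compares the families.

\begin{table}[ht]
\begin{tabular}{l|rrrrrrrr}
\toprule
$n$&1&2&3&4&5&6&7&8\\
\midrule
Catalan type, $b_{n+1}$&1&1&2&3&6&11&23&46\\
products of Catalan type&1&2&4&8&16&34&71&153\\
smooth toric Fano&1&2&5&10&22&49&108&241\\
signed trees, $c_n$&1&1&5&16&83&412&2339&13585\\
smooth $\Tb$-toric, $r_n$&1&2&7&24&112&556&3063&17643\\
\bottomrule
\end{tabular}
\medskip
\caption{Isomorphism classes in type $A$. The first two rows are from \cite{LMP23}.}\label{tab}
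\end{table}

The plan is the following. Section~\ref{sec:ex} treats two threefolds by hand, and Section~\ref{sec:pre} collects facts on Richardson varieties. The two implications of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:nec} and~\ref{sec:suf}. In Section~\ref{sec:bott} we describe all smooth toric Richardson varieties of simply laced type and their fans. We pass to type $A$ and introduce the signed graph in Section~\ref{sec:graph}. Section~\ref{sec:forest} deals with forests, the Fano condition and the enumeration.

\section{Two threefolds illustrating the idea}\label{sec:ex}

Consider flags $V_1\subset V_2\subset V_3$ in $\C^4$, and put $E=\langle e_1,e_2\rangle$ and $E'=\langle e_3,e_4\rangle$. The Schubert variety $X=X^{1234}_{2413}$ is defined by $V_1\subset E\subset V_3$. Forgetting $V_2$ gives a bundle over $\PP^1\times\PP^1$, namely
\[
X=\PP(E/V_1\oplus V_3/E)\cong\PP(\cO\oplus\cO(1,1)).
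\]
The Richardson variety $X'=X^{1324}_{2431}$ consists of the flags with $V_1\subset E$ and $V_2\cap E'\ne0$. Forgetting $V_3$ gives $X'\cong\PP(\cO(1,0)\oplus\cO(0,1))$. Each fan has three pairs $\bu_j^0,\bu_j^1$ of ray generators, with the following primitive relations:
\[
\begin{array}{llll}
X\colon&\bu_1^0+\bu_1^1=\bu_3^0,\quad&\bu_2^0+\bu_2^1=\bu_3^0,\quad&\bu_3^0+\bu_3^1=\mathbf 0;\\[2pt]
X'\colon&\bu_1^0+\bu_1^1=\bu_3^0,&\bu_2^0+\bu_2^1=\bu_3^1,&\bu_3^0+\bu_3^1=\mathbf 0.
\end{array}
\]
Both varieties are Fano, and $X'$ is of Catalan type. In a product of varieties of Catalan type, no ray generator is the right-hand side of two primitive relations \cite[\S5]{LMP23}. Hence $X$ is not such a product. In particular, the report in \cite[\S8]{LMP23} that no such example arises from $\mathfrak S_4$ has to be corrected.

The difference can be seen from the permutations. In both cases the Bruhat interval consists of the eight products $vt_1^{\ve_1}t_2^{\ve_2}t_3^{\ve_3}$ with $\ve_j\in\{0,1\}$, where
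\[
(t_1,t_2,t_3)=((1\,2),(3\,4),(2\,3))\ \text{ for }X,\qquad (t_1,t_2,t_3)=((1\,3),(2\,4),(3\,4))\ \text{ for }X'.
\]
For $j=1,2$, the transposition $t_j$ shares one entry with $t_3$. Draw an arrow $j\to3$, with the sign $+$ if this is the larger entry of $t_j$ and $-$ otherwise. We obtain
\[
1\xrightarrow{\ +\ }3\xleftarrow{\ -\ }2\quad\text{for }X,\qquad\qquad 1\xrightarrow{\ +\ }3\xleftarrow{\ +\ }2\quad\text{for }X'.
\]
These are the signed graphs of the two varieties.

\section{Richardson varieties: fixed points, curves and divisors}\label{sec:pre}

We identify $W$ with the set of $\Tb$-fixed points of $G/B$. For $\lambda$ in the root lattice, let $L_\lambda=G\times^B\C_{-\lambda}$. There is one irreducible $\Tb$-stable curve $C_e\cong\PP^1$ in $G/B$ for each pair $e=\{x,xs_\gamma\}$ with $\gamma>0$, and there are no others. Its fixed points are $x$ and $xs_\gamma$, its tangent weight at $x$ is $-x\gamma$, and
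\begin{equation}\label{eq:deg}
\deg (L_\lambda|_{C_e})=(\lambda,\gamma).
\end{equation}
Thus linear relations among the numerical classes of these curves give the same relations among their labels.

We use two properties of the Bruhat order \cite[\S2.7]{BB}. An interval of length two has exactly two middle elements. By shellability, any two maximal chains of an interval are connected by \emph{flips}, each of which changes one element. We write $x\lessdot y$ for a cover relation.

\begin{proposition}[{\cite[\S\S1--2]{BL}}]\label{prop:BL}
\leavevmode
\begin{enumerate}
\item The variety $X^v_w$ is irreducible and normal, of dimension $\ell(w)-\ell(v)$. Its set of fixed points is $[v,w]$, and $H^i(X^v_w,\cO)=0$ for $i>0$.
\item The scheme-theoretic intersection of two unions of Richardson varieties is reduced. It is again a union of Richardson varieties.
\item \textup{(Chevalley's formula.)} On $X_w$, the bundle $L_\lambda$ has a rational section of $\Tb$-weight $-w\lambda$ whose divisor is $\sum_{ws_\gamma\lessdot w}(\lambda,\gamma)X_{ws_\gamma}$, the sum being over positive roots $\gamma$.
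\end{enumerate}
\end{proposition}

If $x\lessdot w$, the normal variety $X_w$ is smooth along the $B$-orbit of $x$. Together with (2), this shows that the section in (3) restricts to a rational section on $X^v_w$ with divisor
\begin{equation}\label{eq:chev}
\sum_{v\le ws_\gamma\lessdot w}(\lambda,\gamma)\,X^v_{ws_\gamma}.
\end{equation}

The next lemma is the convexity of Richardson varieties (cf.\ \cite{BCP}).

\begin{lemma}\label{lem:convex}
A closed $\Tb$-stable subset of $G/B$ whose fixed points lie in $[v,w]$ is contained in $X^v_w$. In particular, the $\Tb$-stable curves of $X^v_w$ correspond to the edges of $\Gamma_{v,w}$.
\end{lemma}

\begin{proof}
A point of the subset lies in $ByB/B\cap B^-xB/B$ for some $x$ and $y$. These are its two limits under a regular dominant one-parameter subgroup, so $x,y\in[v,w]$.
\end{proof}

Let $X=X^v_w$. Since $H^1(X,\cO)=0$, the connected automorphism group $\Aut^0(X)$ fixes the class of a very ample line bundle, so it is a linear algebraic group. In particular, its maximal tori are conjugate.

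\begin{lemma}\label{lem:torus}
Let $S\subset\Aut^0(X)$ be a torus containing the image of $\Tb$. Then $S$ and $\Tb$ have the same fixed points and the same irreducible stable curves in $X$, and $S$ preserves every $X^x_y\subset X$.
\end{lemma}

\begin{proof}
The connected group $S$ commutes with $\Tb$, so it acts trivially on the finite sets of $\Tb$-fixed points and of $\Tb$-stable curves. For $s\in S$, the variety $sX^x_y$ is $\Tb$-stable with fixed points $[x,y]$. It lies in $X^x_y$ by Lemma~\ref{lem:convex}.
\end{proof}

\section{Isomorphisms and isometries}\label{sec:nec}

In this section we show that the inner products of the labels depend only on the abstract variety.

\begin{theorem}\label{thm:nec}
If $X=X^v_w$ and $X'=X^{v'}_{w'}$ are isomorphic, then there is a pair $(f,\varphi)$ as in Theorem~\ref{thm:A}.
\end{theorem}

\begin{proof}
Let $F\colon X\to X'$ be an isomorphism, and let $\Tb'$ act on $X$ through $F$. After composing $F$ with an automorphism, we may assume that the images of $\Tb$ and $\Tb'$ lie in one maximal torus of $\Aut^0(X)$. By Lemma~\ref{lem:torus}, applied to both varieties, $F$ induces a graph isomorphism $f$ with $F(C_e)=C_{f(e)}$.

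On $\R\Phi\oplus\R\Phi'$ consider the quadratic form $q(\xi,\xi')=(\xi,\xi)-(\xi',\xi')$ and the vectors
\[
\kappa_e=(\gamma_e,\gamma_{f(e)}).
\]
By \eqref{eq:deg}, the vector $\kappa_e$ records the degrees on $C_e$ of the line bundles $L_\lambda\otimes F^*L_{\lambda'}$. For $[x,y]\subset[v,w]$, let $E_{x,y}$ be the span of the $\kappa_e$, where $e$ runs over the cover relations in $[x,y]$. We show that $q$ vanishes on $E_{v,w}$ and that this space contains every $\kappa_e$.

\smallskip
\emph{Step 1: intervals of length two.} Let $\ell(y)-\ell(x)=2$, so that $\Gamma_{x,y}$ is a $4$-cycle. The normal surface $X^x_y$ has finitely many $\Tb$-orbits of dimension at most one. Hence it is a toric surface with four invariant curves, and its class group has rank two. So $\dim E_{x,y}\le2$.

Two adjacent edges have distinct positive roots as labels, and the same holds for their images under $f$. Therefore the vectors $\kappa_e$ of any two adjacent edges form a basis of $E_{x,y}$, and both projections of $E_{x,y}$ are injective. In particular, the four labels $\gamma_e$ satisfy the same linear relations as the four labels $\gamma_{f(e)}$.

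The roots in the plane spanned by the four labels form a system of type $A_1\times A_1$ or $A_2$. If there are only two distinct labels $\alpha$ and $\beta$, then $(s_\alpha s_\beta)^2=1$ and so $(\alpha,\beta)=0$. Otherwise the distinct labels are $\alpha$, $\beta$ and $\alpha+\beta$, and $(\alpha,\beta)=-1$. The same case occurs for the $\gamma_{f(e)}$. Hence $q$ vanishes on $E_{x,y}$.

It also follows that a flip does not change the span of the $\kappa_e$ along a maximal chain. So for an interval $[x,y]$ of any length, every maximal chain spans $E_{x,y}$.

\smallskip
\emph{Step 2: longer intervals.} We prove that $q$ vanishes on $E_{x,y}$ by induction on the length. The lengths $0$ and $1$ are clear, so by Step~1 we may assume that the length is at least $3$. Suppose that $q$ is not zero on $E_{x,y}$.

For an atom $a$ of $[x,y]$, the subspace $E_{a,y}$ has codimension at most one and $q$ vanishes on it, so it is a hyperplane. The same holds for $E_{x,b}$ when $b$ is a coatom. Choose $z\in[x,y]$ with $\ell(z)=\ell(x)+2$, let $a_1,a_2$ be the two atoms below $z$, and let $b\ge z$ be a coatom. A maximal chain through $a_i$ and $b$ shows that $E_{a_i,y}+E_{x,b}=E_{x,y}$. Thus $E_{a_i,y}\neq E_{x,b}$ for $i=1,2$.

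A nonzero quadratic form vanishes on at most two hyperplanes, so $E_{a_1,y}=E_{a_2,y}$. This space contains $\kappa_{\{a_1,z\}}$ and $\kappa_{\{a_2,z\}}$, which span $E_{x,z}$ by Step~1. It therefore contains $\kappa_{\{x,a_1\}}$ and equals $E_{x,y}$, a contradiction.

\smallskip
\emph{Step 3: the remaining edges.} Let $L=L_\lambda\otimes F^*L_{\lambda'}$ have degree zero on $C_e$ for every cover relation $e$ of $[v,w]$. Since $X$ is normal, $L$ has a $\Tb$-linearization \cite{Su}. For any edge $e$, the weights of $L$ at the two ends differ by $\deg(L|_{C_e})$ times a root. The Hasse diagram is connected, so the weights at all fixed points agree. Hence $L$ has degree zero on every $C_e$. As $E_{v,w}$ is a rational subspace, this means that it contains every $\kappa_e$.

\smallskip
By Step~2, the two components of any vector in $E_{v,w}$ have the same length. Thus $E_{v,w}$ is the graph of an isometry $\varphi$ between its two projections. Step~3 gives \eqref{eq:equiv}, and so $\varphi(\Lambda_{v,w})=\Lambda_{v',w'}$.
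\end{proof}

\section{Line bundles and change of Borel subgroups}\label{sec:suf}

We now construct an isomorphism from a pair $(f,\varphi)$. Put $X=X^v_w$, $\Lambda=\Lambda_{v,w}$ and $\Psi=\Psi_{v,w}=\Phi\cap\Lambda$. The vectors of squared length $2$ in a simply laced root lattice are its roots, so $\Psi$ is the set of such vectors in $\Lambda$. Let $Z\subset\Tb$ be the common kernel of the characters in $\Lambda$, and let $H$ be the identity component of the centralizer of $Z$. It is a reductive group with root system $\Psi$.

We first move $X$ into the flag variety of $H$. This use of a fixed locus is modelled on the pattern map of Billey and Braden \cite{BiBr}.

\begin{lemma}\label{lem:sub}
For every $z\in[v,w]$, the translate $z^{-1}X$ is fixed pointwise by $Z$, and it is contained in $HB/B\cong H/(H\cap B)$.
\end{lemma}

\begin{proof}
Reflections in labels preserve $\Lambda$ and $\Gamma_{v,w}$ is connected, so $z\Lambda$ does not depend on $z$. Hence $Z_1=zZz^{-1}$ acts trivially on all curves $C_e\subset X$. We show by induction on $y\in[v,w]$ that it acts trivially on $X^v_y$.

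Let $v\le x\lessdot y$ and $C=C_{\{x,y\}}$. The variety $X_y$ is smooth at $x$, the weights of the tangent space $T_xX_x$ are positive roots, and the weight of $T_xC$ is negative. Thus $T_xX_y=T_xX_x\oplus T_xC$. Intersecting with $T_xX^v$, which contains $T_xC$, and using Proposition~\ref{prop:BL}(2), we get
\[
T_xX^v_y=T_xX^v_x\oplus T_xC.
\]
By induction, the diagonalizable group $Z_1$ acts trivially on this space. It then acts trivially on the completed local ring at $x$, and hence on the irreducible variety $X^v_y$.

So $z^{-1}X$ lies in the connected component of $(G/B)^Z$ through the base point. This component is smooth and has the same tangent space there as the closed subvariety $HB/B$. The two therefore coincide.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\beta$ be a positive root which is not a label of $\Gamma_{v,w}$. Then $H^i(X,L_{\pm\beta})^{\Tb}=0$ for all $i\ge0$.
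\end{lemma}

\begin{proof}
For unions $Y_1,Y_2$ of Richardson varieties, Proposition~\ref{prop:BL}(2) gives an exact sequence
\begin{equation}\label{eq:MV}
0\to\cO_{Y_1\cup Y_2}\to\cO_{Y_1}\oplus\cO_{Y_2}\to\cO_{Y_1\cap Y_2}\to0
\end{equation}
in which all the schemes are reduced. By induction on inclusion and Proposition~\ref{prop:BL}(1), $\Tb$ acts trivially on $H^*(Y,\cO_Y)$ for every such union $Y$.

Put $\lambda=\pm\beta$. We prove $H^*(Y,L_\lambda)^{\Tb}=0$ for all unions $Y\subset X$ of Richardson varieties, again by induction on inclusion. The reducible case follows from \eqref{eq:MV}, so let $Y=X^x_y$. Since $\Phi$ is simply laced and $\beta$ is not a label, $(\lambda,\gamma)\in\{0,1,-1\}$ for every label $\gamma$. By \eqref{eq:chev}, $L_\lambda|_Y$ has a rational section of weight $-y\lambda$ with divisor $D^+-D^-$. Here $D^+$ and $D^-$ are reduced, possibly empty, unions of Richardson divisors.

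As $Y$ is normal, multiplication by this section gives an equivariant isomorphism
\[
\cI_{D^-}\otimes\C_{-y\lambda}\cong\cI_{D^+}\otimes L_\lambda,
\]
where $\cI$ denotes an ideal sheaf in $\cO_Y$. By the first paragraph, $\Tb$ acts trivially on $H^*(Y,\cI_{D^-})$. Thus the only possible weight of $H^*(Y,\cI_{D^+}\otimes L_\lambda)$ is $-y\lambda\neq0$. It follows that $H^*(Y,L_\lambda)^{\Tb}\cong H^*(D^+,L_\lambda)^{\Tb}$, which is zero by induction.
\end{proof}

In the next lemma, $H$ is any connected reductive group with maximal torus $\Tb$.

\begin{lemma}\label{lem:lift}
Let $B_1,B_2\supset\Tb$ be Borel subgroups of $H$, and let $K=B_1\cap B_2$. Let $g\colon Y\to H/B_1$ be an equivariant morphism from a projective $\Tb$-variety. Suppose that
\[
H^0(Y,g^*L_{-\beta})^{\Tb}=H^1(Y,g^*L_{-\beta})^{\Tb}=0
\]
for every root $\beta$ of $B_1$ that is not a root of $B_2$. Then $g$ has a unique equivariant lift $Y\to H/K$.
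\end{lemma}

\begin{proof}
Intersect $B_1$ with the Borel subgroups along a minimal gallery from $B_1$ to $B_2$. This gives groups $B_1=K_0\supset K_1\supset\dots\supset K_r=K$, where $K_j$ has all the roots of $K_{j-1}$ except one, say $\beta_j$. The $\beta_j$ are the roots in the statement.

The quotient $K_{j-1}/K_j$ is an affine line. The group $K_{j-1}$ acts on it by affine maps, and their linear part is the character $\beta_j$. Hence $H/K_j\to H/K_{j-1}$ is the bundle of splittings of an equivariant extension of $\cO$ by the pullback of $L_{-\beta_j}$. Given an equivariant lift of $g$ to $H/K_{j-1}$, we pull this extension back to
\[
0\to g^*L_{-\beta_j}\to\mathcal E\to\cO_Y\to0.
\]
The further equivariant lifts to $H/K_j$ are the elements of $H^0(Y,\mathcal E)^{\Tb}$ that map to $1$. By the hypothesis there is exactly one.
\end{proof}

We note that the $\Tb$-fixed points of $H/K$ are the cosets $uK$ with $u$ in the Weyl group, because the maximal tori of $K$ are conjugate in $K$.

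\begin{theorem}\label{thm:suf}
If there is a pair $(f,\varphi)$ as in Theorem~\ref{thm:A}, then $X^v_w\cong X^{v'}_{w'}$.
\end{theorem}

\begin{proof}
The isometry $\varphi$ restricts to an isomorphism of root systems $\Psi_{v,w}\to\Psi_{v',w'}$. We use it to identify the adjoint quotients of the groups $H$ and $H'$, together with their maximal tori. For the rest of the proof, $H$ and $\Tb$ denote this adjoint group and its torus. By Lemma~\ref{lem:sub} we have
\[
Y_1=v^{-1}X^v_w\subset H/B_1,\qquad Y_2=f(v)^{-1}X^{v'}_{w'}\subset H/B_2
\]
for two Borel subgroups $B_1,B_2\supset\Tb$. Every label is a root of both $B_1$ and $B_2$.

The element $v^{-1}x$ is the product of the reflections in the labels along a path from $v$ to $x$. So by \eqref{eq:equiv}, the fixed points of $Y_1$ and of $Y_2$ are indexed by the same subset $M$ of the Weyl group of $H$.

Let $K=B_1\cap B_2$, with projections $\pi_i\colon H/K\to H/B_i$. If $\beta$ is a root of exactly one of $B_1$ and $B_2$, then neither $\beta$ nor $-\beta$ is a label. Lemma~\ref{lem:vanish} gives
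\begin{equation}\label{eq:van}
H^*(Y_1,L_{\beta})^{\Tb}=H^*(Y_2,L_{\beta})^{\Tb}=0
\end{equation}
for all such $\beta$, a set of roots that is closed under negation. By Lemma~\ref{lem:lift}, the inclusion of $Y_i$ has an equivariant lift $\sigma_i\colon Y_i\to H/K$.

Put $g_1=\pi_2\sigma_1$. It sends $uB_1$ to $uB_2$ for $u\in M$. By Borel's fixed point theorem, these are all the fixed points of its image. Lemma~\ref{lem:convex} then gives $g_1(Y_1)\subset Y_2$. In the same way $g_2=\pi_1\sigma_2$ maps $Y_2$ into $Y_1$.

Both $\sigma_1$ and $\sigma_2g_1$ are equivariant lifts of $g_1\colon Y_1\to H/B_2$. Since $\pi_1^*L_\beta=\pi_2^*L_\beta$, we have $g_1^*L_\beta\cong L_\beta|_{Y_1}$ equivariantly. By \eqref{eq:van}, the uniqueness in Lemma~\ref{lem:lift} applies to $g_1$, with $B_1$ and $B_2$ interchanged. Thus $\sigma_2g_1=\sigma_1$, and $g_2g_1=\pi_1\sigma_1$ is the identity. By symmetry, so is $g_1g_2$.
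\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}
The root system $\Psi_{v,w}$ and the dimension of a general $\Tb$-orbit are invariants of the abstract variety $X^v_w$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:nec}. By Lemma~\ref{lem:sub} and the weights of the curves $C_e$, the kernel of the $\Tb$-action is $vZv^{-1}$. So the second invariant is the rank of the first.
\end{proof}

\begin{corollary}\label{cor:full}
Suppose that $G'=G$ and that $\Lambda_{v,w}$ is the root lattice. Then $X^v_w\cong X^{v'}_{w'}$ if and only if $[v',w']=u\,\varphi[v,w]\varphi^{-1}$ for some $u\in W$ and some automorphism $\varphi$ of $\Phi$ that sends all labels of $\Gamma_{v,w}$ to positive roots.
\end{corollary}

\begin{proof}
A sublattice isometric to the whole root lattice has index one. So the isometry in Theorem~\ref{thm:A} is an automorphism of $\Phi$. Condition \eqref{eq:equiv} then says that $\varphi(\gamma_e)>0$ for all $e$ and that $f(x)=u\varphi x\varphi^{-1}$ for a fixed $u$.
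\end{proof}

\begin{remark}
The hypothesis on $\Lambda_{v,w}$ holds whenever $v^{-1}w$ is conjugate to a Coxeter element $c$. Indeed, $1-v^{-1}w$ maps the weight lattice into $\Lambda_{v,w}$, while $1-c$ maps it onto the root lattice. So in types $D$ and $E$, Corollary~\ref{cor:full} covers the pairs in the second question of \cite[\S8]{LMP23}.
\end{remark}

\section{Admissible sequences and Bott manifolds}\label{sec:bott}

A \emph{Bott manifold} is obtained from a point by repeatedly projectivizing a sum of two line bundles \cite{GK}. Bott manifolds are exactly the smooth projective toric varieties whose polytopes are combinatorial cubes. The directions of the cube can then be numbered so that the successive toric projections forget the last direction \cite[Corollary~3.5]{MP}.

In type $A$, it is known that a toric Richardson variety is smooth exactly when its interval is Boolean; see \cite{LMP21} for the $\Tb$-toric case and \cite{ELPSW,GKS} in general. Elek \cite{El} realizes certain Richardson varieties with Boolean intervals as towers of projective lines inside Bott--Samelson varieties. We need a description that covers all smooth toric Richardson varieties and keeps track of the labels.

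Let $v\in W$, let $\gamma_1,\dots,\gamma_n$ be positive roots, and put $t_j=s_{\gamma_j}$. For $\ve\in\{0,1\}^n$ we set
\[
v_\ve=v\,t_1^{\ve_1}\cdots t_n^{\ve_n},\qquad \gamma_j(\ve)=t_n^{\ve_n}\cdots t_{j+1}^{\ve_{j+1}}\gamma_j.
\]
Changing $\ve_j$ multiplies $v_\ve$ on the right by the reflection in $\gamma_j(\ve)$.

\begin{definition}
The sequence $(v;\gamma_1,\dots,\gamma_n)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\gamma_j(\ve)$ is a positive root for all $j$ and $\ve$, and
\item[(A2)] $\ell(v_\ve)=\ell(v)+\ve_1+\dots+\ve_n$ for all $\ve$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:bott}
The variety $X=X^v_w$ is smooth and toric if and only if $w=vt_1\cdots t_n$ for an admissible sequence. For any such sequence, $X$ is a Bott manifold and $\ve\mapsto v_\ve$ identifies the graph of the $n$-cube with $\Gamma_{v,w}$, which is the graph of the polytope of $X$. The edge at $v_\ve$ in direction $j$ has the label $\gamma_j(\ve)$.
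\end{proposition}

\begin{proof}
Let $X$ be smooth and toric of dimension $n$. A maximal torus $S\subset\Aut^0(X)$ containing the image of $\Tb$ has a dense orbit. Let $P$ be the simple $n$-polytope of an ample line bundle. By Lemma~\ref{lem:torus}, the graph of $P$ is $\Gamma_{v,w}$, and each $[x,y]\subset[v,w]$ is the vertex set of a face $P_{x,y}$ of dimension $\ell(y)-\ell(x)$.

The map $x\mapsto P_{v,x}$ is a rank-preserving embedding of $[v,w]$ into the Boolean lattice of faces containing $v$. Intervals of length two have two middle elements, so the set of maximal chains in the image is closed under flips. Hence the map is onto and $[v,w]$ is Boolean. Its Hasse diagram is $n$-regular and therefore equals $\Gamma_{v,w}$. Any $k$ edges at a vertex span a subinterval of length $k$, so every face of $P$ is some $P_{x,y}$. Thus $P$ is a cube and $X$ is a Bott manifold.

Number the directions according to the Bott tower, and let $\gamma_j$ be the label at $v$ in direction $j$. We check by induction on $n$ that the vertices are the $v_\ve$ and the labels are the $\gamma_j(\ve)$. The facet $\ve_n=0$ is a Richardson variety and a section of the last projection, so the claim holds there. All edges in direction $n$ are fibres, so they have the same label $\gamma_n$ by \eqref{eq:deg}. This gives the vertices.

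Let an edge of that facet have the label $\alpha$, and let the parallel edge of the facet $\ve_n=1$ have the label $\alpha'$. Then $s_{\alpha'}=t_ns_\alpha t_n$, so $\alpha'=\pm t_n\alpha$. The two curves are sections of one ruled surface, so $\alpha'-\alpha\in\Z\gamma_n$. As $\alpha$ and $\gamma_n$ are independent, $\alpha'=t_n\alpha$. This gives the labels, and hence (A1). Condition (A2) holds because $[v,w]$ is Boolean.

\smallskip
Conversely, let an admissible sequence be given. By induction the assertions hold for $Y=X^v_y$, where $y=vt_1\cdots t_{n-1}$. By (A1), $t_n$ sends every label of $\Gamma_{v,y}$ to a positive root. In particular $\gamma_n$ is not such a label, so the $2^n$ elements $v_\ve$ are distinct. Moreover, Lemmas~\ref{lem:vanish} and~\ref{lem:lift} give an equivariant lift $\sigma\colon Y\to G/K$, where $K=B\cap t_nBt_n$.

The roots of $K$ form a $t_n$-stable set that does not contain $\pm\gamma_n$. If $\beta$ is one of them and $\beta\pm\gamma_n$ is a root, then this root is $t_n\beta$. So the rank one subgroup belonging to $\gamma_n$ normalizes the unipotent radical of $K$. That radical therefore acts trivially on the curve $C=C_{\{1,t_n\}}$, and $K$ acts on $C$ through $\Tb$. The pullback of $G\times^KC$ by $\sigma$ is thus a Bott manifold
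\[
\widetilde Y\cong\PP(\cO\oplus L_{\gamma_n}|_Y),\qquad \widetilde Y\subset Y\times G/B.
\]

The projection $m\colon\widetilde Y\to G/B$ maps the $\Tb$-fixed points bijectively to the $v_\ve$. These lie in $[v,w]$ by (A2), so $m(\widetilde Y)\subset X$ by Lemma~\ref{lem:convex}. If $m$ had a fibre of positive dimension, it would have one over a fixed point, and that fibre would contain two fixed points. Hence $m$ is finite. It is onto $X$ because $\dim X=n$.

The fibre over $v$ is a single point. The differential of $m$ is injective there, since its image contains the $n$ distinct weights $-v\gamma_j$. So $m$ is birational. As $X$ is normal, $m$ is an isomorphism. Now $[v,w]=\{v_\ve\}$, and $\Gamma_{v,w}$ is $n$-regular by the first half of the proof. It therefore has no edges besides those of the cube.
\end{proof}

Let $\bu_j^0$ and $\bu_j^1$ be the ray generators of the fan that correspond to the facets $\ve_j=0$ and $\ve_j=1$. The pairs $\{\bu_j^0,\bu_j^1\}$ are the primitive collections, that is, the minimal sets of ray generators that do not span a cone of the fan. The following formula is analogous to the description in \cite{GK} of the Bott tower attached to a Bott--Samelson variety.

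\begin{lemma}\label{lem:wall}
For all $j$ and $\ve$ we have
\[
\bu_j^0+\bu_j^1=-\sum_{k>j}\bigl(\gamma_j(\ve),\gamma_k(\ve)\bigr)\,\bu_k^{\ve_k}.
\]
\end{lemma}

\begin{proof}
Let $C_k$ be the curve at $v_\ve$ in direction $k$. The wall relation of $C_j$ reads $\bu_j^0+\bu_j^1+\sum_{k\ne j}a_k\bu_k^{\ve_k}=\mathbf 0$, where $a_k$ is the self-intersection number of $C_j$ in the Hirzebruch surface spanned by $C_j$ and $C_k$ (see \cite[\S6.4]{CLS}). The curve opposite to $C_j$ in this surface is numerically equivalent to $C_j-a_kC_k$, so its label is $\gamma_j(\ve)-a_k\gamma_k(\ve)$.

On the other hand, changing $\ve_k$ leaves $\gamma_j(\ve)$ unchanged if $k<j$, and reflects it in $\gamma_k(\ve)$ if $k>j$. Hence $a_k=0$ for $k<j$ and $a_k=(\gamma_j(\ve),\gamma_k(\ve))$ for $k>j$.
\end{proof}

\section{Transpositions, signed graphs, and fans}\label{sec:graph}

From now on $G=\mathrm{GL}_N(\C)$, where $N$ is arbitrary. Fix an admissible sequence and write $\gamma_j=e_{p_j}-e_{q_j}$ with $p_j<q_j$.

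Draw $N$ horizontal wires, and place switches $1,\dots,n$ from left to right, with switch $j$ joining the wires $p_j$ and $q_j$. A switch has two inputs on its left and two outputs on its right. The output on wire $p_j$ has the sign $-$, and the one on wire $q_j$ has the sign $+$. The two \emph{states} of a switch are the two bijections from its inputs to its outputs: $\ve_j=0$ keeps the wires and $\ve_j=1$ exchanges them. Thus the ray generators of the fan are indexed by the states of the switches.

A choice of $\ve$ divides the diagram into $N$ strands running from left to right. We have
\begin{equation}\label{eq:strand}
\gamma_j(\ve)=e_p-e_q,
\end{equation}
where the strands leaving switch $j$ through the outputs $-$ and $+$ end on the wires $p$ and $q$, respectively.

\begin{definition}
The \emph{signed graph} $\cG$ of the sequence has the vertices $1,\dots,n$. It has an arrow $j\to k$ of sign $\delta$ if $k$ is the next switch on the wire that leaves $j$ through the output $\delta$.
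\end{definition}

\begin{lemma}\label{lem:path}
There is at most one directed path between any two vertices of $\cG$.
\end{lemma}

\begin{proof}
Otherwise there are two directed paths from some $j$ to some $k$ that share no arrow and no interior vertex. Set the interior switches so that each path is part of a strand. By \eqref{eq:strand}, changing $\ve_k$ then changes the sign of $\gamma_j(\ve)$. This contradicts (A1).
\end{proof}

Let $R(j)$ be the set of vertices $k$ that are reached from $j$ by a directed path of length at least one whose signs are
\[
\delta,-\delta,-\delta,\dots,-\delta\qquad\text{for some }\delta\in\{+,-\}.
\]
For $k\in R(j)$ this path is unique. Let $\bu_{j,k}\in\{\bu_k^0,\bu_k^1\}$ be the ray generator of the state of $k$ that joins the input used by the path to the output $-\delta$.

\begin{proposition}\label{prop:rel}
The primitive relations of the fan of $X^v_w$ are
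\begin{equation}\label{eq:prim}
\bu_j^0+\bu_j^1=\sum_{k\in R(j)}\bu_{j,k}\qquad(j=1,\dots,n).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\ve$ with $\bu_k^{\ve_k}=\bu_{j,k}$ for all $k\in R(j)$. The later switches met by the two strands leaving $j$ are then exactly those in $R(j)$. Each of them is met by only one of the two strands, and the strand that leaves $j$ through the output $\delta$ leaves every later switch it meets through $-\delta$.

By \eqref{eq:strand}, the product $(\gamma_j(\ve),\gamma_k(\ve))$ equals $-1$ for $k\in R(j)$ and $0$ for the other $k>j$. Lemma~\ref{lem:wall} gives \eqref{eq:prim}. The vectors on the right span a cone of the fan, so this is the primitive relation.
\end{proof}

\begin{theorem}\label{thm:graph}
Two admissible sequences of type $A$ define isomorphic Richardson varieties if and only if their signed graphs are equivalent.
\end{theorem}

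\begin{proof}
The relations \eqref{eq:prim} are triangular, so they express every $\bu_j^1$ in the basis $\bu_1^0,\dots,\bu_n^0$. Hence they determine the fan.

Suppose that the graphs are equivalent. We obtain a bijection of the switches and of their outputs, which exchanges $+$ and $-$ in the components whose signs are reversed. We extend it to the inputs, matching those without an incoming arrow arbitrarily. The induced bijection of states preserves \eqref{eq:prim}, so the fans are isomorphic.

Conversely, suppose that the varieties are isomorphic. By the conjugacy of maximal tori, their fans are isomorphic. An isomorphism of fans preserves primitive collections and primitive relations. It thus gives a bijection between the vertex sets that preserves the conditions $k\in R(j)$ and $\bu_{i,k}=\bu_{j,k}$.

The transitive closure of the relation $k\in R(j)$ is reachability in $\cG$. By Lemma~\ref{lem:path}, the arrows are the cover relations of this partial order. So the bijection is an isomorphism of directed graphs. Now consider two arrows with a common vertex.
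\begin{enumerate}
\item Arrows $k\leftarrow j\to l$ always have opposite signs.
\item Arrows $j\to k\to l$ have opposite signs if and only if $l\in R(j)$, by Lemma~\ref{lem:path}.
\item Arrows $i\to k\leftarrow j$ use different inputs of $k$. They therefore have opposite signs if and only if $\bu_{i,k}=\bu_{j,k}$.
\end{enumerate}
In each case the bijection preserves the product of the two signs. On a connected component it therefore preserves all signs or reverses all signs.
\end{proof}

We write $X(\cG)$ for the variety with signed graph $\cG$. By \eqref{eq:prim}, it is a product with one factor for each connected component of $\cG$.

\begin{example}
Take $v=1324$ and the transpositions $(1\,3),(2\,4),(1\,2),(3\,4)$, so that $w=4231$. This sequence is admissible. The arrows $1\to3$ and $2\to3$ have the sign $-$, and the arrows $1\to4$ and $2\to4$ have the sign $+$. The primitive relations are
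\[
\bu_1^0+\bu_1^1=\bu_3^1+\bu_4^0,\qquad \bu_2^0+\bu_2^1=\bu_3^0+\bu_4^1,\qquad \bu_3^0+\bu_3^1=\bu_4^0+\bu_4^1=\mathbf 0.
\]
This fourfold, which is also an example in \cite{GKS}, is toric but not $\Tb$-toric. The underlying graph of $\cG$ is a $4$-cycle.
\end{example}

\section{Signed forests and smooth toric Fano Richardson varieties}\label{sec:forest}

In this section we single out the $\Tb$-toric varieties and the Fano varieties, and we count them.

\begin{theorem}\label{thm:forest}
A smooth toric Richardson variety of type $A$ is $\Tb$-toric if and only if its signed graph is a forest. Every signed forest is the signed graph of an admissible sequence.
\end{theorem}

\begin{proof}
The torus $\Tb$ acts on the toric chart $\C^n$ at $v$ with the weights $-v\gamma_j$. So it has a dense orbit exactly when $\gamma_1,\dots,\gamma_n$ are linearly independent. Let $m$ be the number of wires that meet a switch, and let $h$ be the number of components of $\cG$. The multigraph with edges $\{p_j,q_j\}$ on these $m$ wires also has $h$ components. Hence the roots are independent exactly when $n=m-h$. The graph $\cG$ has $n$ vertices and $2n-m$ arrows, so it is a forest exactly when $2n-m=n-h$. The two conditions agree.

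We realize a signed forest $\cF$ by induction on the number of vertices, starting from the empty forest in $\mathfrak S_1$. Let $k$ be a vertex with no outgoing arrow. Since $\cF$ is a forest, we can divide the components of $\cF\setminus\{k\}$ into two possibly empty forests $\cF_1$ and $\cF_2$, each of which sends at most one arrow to $k$.

Realize $\cF_i$ by an admissible sequence starting at $v_i\in\mathfrak S_{N_i}$. If $\cF_i$ sends an arrow $j\to k$ of sign $\delta$, let $a_i$ be the wire leaving $j$ through the output $\delta$; no later switch lies on it. If it sends no arrow, enlarge $N_i$ by one and let $a_i$ be the new wire.

Choose increasing maps $\iota_i\colon\{1,\dots,N_i\}\to\{1,\dots,N_1+N_2\}$ with complementary images such that $\iota_1(a_1)=a$ and $\iota_2(a_2)=a+1$ for some $a$. Define
\[
v(\iota_1(p))=v_1(p),\qquad v(\iota_2(p))=N_1+v_2(p).
\]
Transport the two sequences of roots by $\iota_1$ and $\iota_2$, and concatenate them. The result satisfies (A1). It satisfies (A2) because the number of inversions between the two blocks of positions does not depend on $\ve$.

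Now append the simple root $e_a-e_{a+1}$. Its reflection keeps all other positive roots positive, and every earlier $\gamma_j(\ve)$ is supported in one block. So (A1) still holds. Before the last transposition is applied, the value in position $a$ is at most $N_1$ and the value in position $a+1$ is greater than $N_1$. So (A2) still holds. The signed graph of the new sequence is $\cF$.
\end{proof}

\begin{theorem}\label{thm:fano}
A smooth toric Richardson variety of type $A$ is Fano if and only if it is a product of varieties of Catalan type and of twisted Catalan type. Every such product is isomorphic to a $\Tb$-toric Richardson variety, and its factors are unique. The number of possible factors of dimension $n$ is $2b_{n+1}-b_n$.
\end{theorem}

\begin{proof}
By Batyrev's criterion \cite[Proposition~2.3.6]{Ba}, a smooth projective toric variety is Fano exactly when, in every primitive relation, the left-hand side has the larger sum of coefficients. By \eqref{eq:prim}, this means $|R(j)|\le1$ for all $j$. Equivalently, at most one arrow leaves each vertex, and consecutive arrows $j\to k\to l$ have the same sign.

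The first condition says that each component is a binary tree directed towards its root. The second says that the sign is constant on each branch at the root.

Suppose that all signs in a component agree. Then $\bu_j^0+\bu_j^1$ is zero at the root, and otherwise it is one of the two ray generators of the parent of $j$. By case (3) in the proof of Theorem~\ref{thm:graph}, two children of one vertex use different generators. These are the relations of the variety of Catalan type with the same binary tree \cite[\S\S5--6]{LMP23}. In the remaining case the root has two branches of opposite signs, which is twisted Catalan type.

Existence and uniqueness follow from Theorems~\ref{thm:forest} and~\ref{thm:graph}. Up to equivalence, a component of either kind is determined by its unordered binary tree. There are $b_{n+1}$ such trees with $n$ vertices, and in $b_n$ of them the root has at most one child. The total is $b_{n+1}+(b_{n+1}-b_n)$.
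\end{proof}

To count all signed trees we use Otter's method \cite{Ot}.

\begin{theorem}\label{thm:count}
The number $c_n$ of equivalence classes of signed trees with $n$ vertices is given by \eqref{eq:C} and \eqref{eq:AD}. The number $r_n$ of isomorphism classes of $n$-dimensional smooth $\Tb$-toric Richardson varieties of type $A$ satisfies $\sum_n r_nx^n=\prod_k(1-x^k)^{-c_k}$.
\end{theorem}

\begin{proof}
We first count up to sign-preserving isomorphism. Let $A-1$ be the generating function of signed trees with a marked unused output, that is, a vertex together with a sign that no arrow leaving it carries. Let $D-1$ be that of signed trees with a marked vertex having at most one incoming arrow.

Then $A$ counts the possibly empty branches that can be attached to an input, and $D$ counts those that can be attached to a given output. The two inputs of a vertex are unordered, so together they contribute $\frac12(A(x)^2+A(x^2))$. Removing the marked vertex gives \eqref{eq:AD}. In the same way, trees with a marked vertex and trees with a marked arrow are counted by
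\[
\tfrac12xD^2\bigl(A(x)^2+A(x^2)\bigr)=\tfrac12(A-1)D\qquad\text{and}\qquad(A-1)(D-1).
\]

Reversing all signs fixes no tree with a marked arrow or a marked output. So it fixes a tree with a marked vertex exactly when the two output branches are reversals of each other, and the two input branches are either both empty or distinct reversals of each other. These trees are counted by $\frac12xD(x^2)(1+A(x^2))$. Up to equivalence, trees with a marked vertex and trees with a marked arrow are therefore counted by
\[
\tfrac14(A-1)D+\tfrac14xD(x^2)\bigl(1+A(x^2)\bigr)\qquad\text{and}\qquad\tfrac12(A-1)(D-1).
\]

The self-equivalences of a signed tree preserve the directions of the arrows, so the quotient by them is again a tree. Hence they have one more orbit on vertices than on arrows. Subtracting the two series gives \eqref{eq:C}. The formula for $r_n$ follows from Theorems~\ref{thm:graph} and~\ref{thm:forest}, because a class of forests is a multiset of classes of trees.
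\end{proof}

\begin{remark}
Abstract Fano Bott manifolds are classified by signed rooted forests in \cite{HK,CLMP}. There a sign records which ray generator of the parent occurs in a primitive relation, so it differs from our sign. Theorem~\ref{thm:fano} determines which of those manifolds are Richardson varieties of type $A$.
\end{remark}

We end with two problems that remain open here. The criterion of Theorem~\ref{thm:A} does not extend as stated to groups that are not simply laced. The first Hirzebruch surface is a Schubert variety both in type $A_2$ and in type $B_2$ \cite[Example~1.1]{RS}, and no isometry matches the two sets of labels.

\begin{question}
Which weakening of \eqref{eq:equiv} characterizes isomorphic Richardson varieties in all Lie types?
\end{question}

For signed graphs that are not forests, Proposition~\ref{prop:bott} describes the ones that occur only through admissible sequences.

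\begin{question}
Can these signed graphs be characterized directly, and can they be enumerated?
\end{question}

\end{document}
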